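\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Construction}[Theorem]{Construction}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\ft}{\mathfrak t}
\newcommand{\mT}{\mathcal T}
\newcommand{\mG}{\mathcal G}
\newcommand{\hL}{\widehat L}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sign}{sign}

\title{Categorical Extensions of Compact Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the categorical extensions by the circle of an arbitrary compact Lie group in terms of lattice data, and we construct them all by elementary formulas when the identity component is a torus. The lattice data are subject to one obstruction, an explicit 4-cocycle on the group of components. If the level is non-degenerate, with discriminant group of exponent $n$, the order of the obstruction divides $n$ for odd $n$ and $2n$ for even $n$. These bounds are attained for every $n$. The categorical torus of an even unimodular lattice of any signature extends over exactly one extension of the isometry group by the torus.
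\end{abstract}

\section{Introduction}

A \emph{categorical extension} of a Lie group $G$ is a central extension of Lie 2-groups
\[
1\longrightarrow \mathrm{pt}/\!\!/U(1)\longrightarrow\mG\longrightarrow G\longrightarrow1 .
\]
Up to equivalence, these form the Lie group cohomology $H^3_{gp}(G;U(1))$, which equals $H^4(BG;\ZZ)$ if $G$ is compact \cite{SP}. For a torus, Ganter gave an elementary construction of every such extension from an even symmetric bilinear form on the coweight lattice \cite[Theorem~4.1]{Ganter}. We call this form the \emph{level}. For a connected compact group, the extensions correspond to the Weyl invariant levels \cite{Henriques}. Many of the groups that motivate the subject are not connected, among them the normalizers of maximal tori and the symmetry group of the Leech lattice conformal field theory. For a disconnected group, an invariant level need not come from an extension, and it need not determine one.

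Our aim is to extend Ganter's theorem to all compact Lie groups. We refine the level to a \emph{theta datum}, a group action on the central extension of the coweight lattice. When the identity component is a torus, a theta datum gives explicit formulas for a tensor product and an associator (Section~\ref{sec:cons}). The pentagon commutes up to a 4-cocycle $o$ on the group of components. We show that every categorical extension is given by these formulas, and that an arbitrary compact Lie group requires only one more condition for each simple root (Theorems~\ref{thm:toral} and~\ref{thm:main}). We then find the optimal bound for the order of $o$ in terms of the exponent of the discriminant group (Theorem~\ref{thm:order}). In particular, unimodular theta data are never obstructed. This persists for the full isometry groups of indefinite unimodular lattices (Theorem~\ref{thm:unimodular}).

Lattice data of this kind go back to Brylinski and Deligne \cite{BD}, who used them for extensions of connected reductive groups by $K_2$. The name is borrowed from Beilinson and Drinfeld, by way of Zhao's classification of metaplectic covers \cite{Zhao}. That extending a categorical group meets an obstruction in degree four is part of the general theory of Breen \cite{Breen} and of Etingof, Nikshych and Ostrik \cite[Section~8]{ENO}; the latter also bound its order for fusion categories. Our formula for $o$ is a relative of the Pontryagin--Whitehead formula in \cite{CGPW}. The automorphisms of categorical tori were computed in \cite{Waldorf,Ganter2}, and testing a level on 4-manifolds is an idea found in \cite{DW}. For positive definite unimodular lattices, the vanishing of $o$ is what one expects from the anomalies of lattice conformal nets \cite{BK,JF}. Our proof is topological and does not use positivity.

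\section{Constructions of categorical extensions}\label{sec:cons}

Let $L$ be a lattice with dual $L^*$. Put $\ft=L\otimes\RR$, $T=\ft/L$ and $T^*=\ft^*/L^*$. We write $\exp$ both for $\ft\to T$ and for $r\mapsto e^{2\pi ir}$. Let $I$ be an even symmetric bilinear form on $L$, possibly degenerate, and set
\[
\br xy=\exp\big(\tfrac12I(x,y)\big),\qquad x,y\in\ft .
\]
Let $\hL\to L$, $u\mapsto\bar u$, be a central extension by $U(1)$ with $uv=\br{\bar u}{\bar v}vu$. It is unique up to isomorphism. If $I=J+J^t$ with $J$ integral, a model is $U(1)\times L$ with the cocycle $(-1)^J$. The automorphisms of $\hL$ that fix $U(1)$ and cover an isometry form an extension
\[
1\longrightarrow T^*\longrightarrow N\longrightarrow O(L,I)\longrightarrow1,
\]
in which $\lambda\in\ft^*$ acts by $\chi_\lambda(u)=\exp(\lambda(\bar u))u$. We abbreviate $I(x,-)$ to $Ix$.

\begin{Construction}\label{cons:torus}
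The strict Lie 2-group $\mT$ has objects $\ft$, and an arrow $x\to x+\bar u$ labelled $u$ for each $u\in\hL$. The composite $v\circ u$ has label $vu$. The tensor product is addition on objects. If $u$ has source $x$, then $u\otimes v$ has label $\br x{\bar v}uv$.
\end{Construction}

This is the symmetric model of \cite[Section~7]{Ganter}. Its advantage is that $N$ acts on it by strict automorphisms.

\begin{Lemma}\label{lem:level}
The categorical torus $\mT$ has level $I$.
\end{Lemma}

\begin{proof}
By \cite[Theorem~4.1]{Ganter}, $I$ classifies the 2-group with objects $\ft$ and arrows $z\colon x\to x+l$, for $z\in U(1)$ and $l\in L$, in which the product with $z'\colon y\to y+l'$ is $zz'\exp(-J(l,y))$. Sending $z\colon x\to x+l$ to $(z\exp(\frac12J(l,x)),l)$ defines an isomorphism from this groupoid to $\mT$. The image of a product, divided by the product of the images, is
\[
\exp\big({-\tfrac12}\big(J(l,y)+J(x,l')+J(l,l')\big)\big).
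\]
So the bicharacter $\exp(-\frac12J(x,y))$ makes the functor monoidal.
\end{proof}

Now let $G$ be a Lie group with identity component $T$, and put $\Gamma=G/T$.

\begin{Definition}
A \emph{theta datum} $\theta=(I,\hL,\rho)$ for $G$ consists of a $\Gamma$-invariant level $I$, an extension $\hL$ as above, and a homomorphism $\rho\colon G\to N$ that covers the action of $G$ on $L$ and satisfies $\rho(\exp x)=\chi_{Ix}$. An isomorphism between theta data of the same level is an equivariant isomorphism of extensions. The isomorphism classes form an abelian group $\Theta(G)$ under Baer sum.
\end{Definition}

Thus a theta datum of level $I$ exists if and only if $G$ and $N$ induce the same class in $H^2(\Gamma;T^*)$. In that case, the theta data of level $I$ form a torsor under $H^1(\Gamma;T^*)$.

All cochains will be normalized. Choose a section $s\colon\Gamma\to G$ with $s_1=1$ and a cochain $\xi\in C^2(\Gamma;\ft)$ with $s_as_b=\exp(\xi_{a,b})s_{ab}$. Then
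\[
m_{a,b,c}=a\xi_{b,c}-\xi_{ab,c}+\xi_{a,bc}-\xi_{a,b}
\]
is a 3-cocycle with values in $L$.

\begin{Construction}\label{cons:main}
Let $\theta$ be a theta datum, put $F_a=\rho(s_a)$, and let $\mu_{a,b,c}\in\hL$ be lifts of the $m_{a,b,c}$. Let $\mG(\theta,\mu)$ be the Lie groupoid $\mT\times\Gamma$, mapped to $G$ by $(x,a)\mapsto\exp(x)s_a$. Define the tensor product, on objects and on arrows, by
\[
(x,a)\otimes(y,b)=\big(x\otimes F_a(y)\otimes\xi_{a,b},\,ab\big).
\]
The unit is $(0,1)$, with identity unit constraints. For $X=(x,a)$, $Y=(y,b)$ and $Z=(z,c)$, the associator $(XY)Z\to X(YZ)$ has label
\begin{equation}\label{eq:assoc}
\alpha_{X,Y,Z}=\br{\xi_{a,b}}{abz}\,\br{x+ay+abz}{m_{a,b,c}}\,\mu_{a,b,c}.
\end{equation}
\end{Construction}

\begin{Proposition}\label{prop:pentagon}
The associator is natural. The long side of the pentagon equals the short side multiplied by the scalar
\begin{equation}\label{eq:o}
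\begin{split}
o_{a,b,c,d}={}&\frac{\br{a\xi_{b,c}}{m_{a,bc,d}}}
{\br{\xi_{a,b}}{ab\xi_{c,d}}\,\br{\xi_{a,b}}{m_{ab,c,d}}\,\br{ab\xi_{c,d}}{m_{a,b,cd}}}\\
&\times F_a(\mu_{b,c,d})\,\mu_{a,bc,d}\,\mu_{a,b,c}\,\mu_{ab,c,d}^{-1}\,\mu_{a,b,cd}^{-1}.
\end{split}
\end{equation}
This is a cocycle, and its class $o(\theta)\in H^4(\Gamma;U(1))$ is independent of $\mu$ and additive in $\theta$. The class vanishes if and only if $\mG(\theta,\mu)$ is a categorical extension of $G$ for some $\mu$.
\end{Proposition}

\begin{proof}
Take arrows $u_1,u_2,u_3$ out of $X,Y,Z$, and let $v$ be the label of $(u_1\otimes u_2)\otimes u_3$. Put $\epsilon=\br{\xi_{a,b}}{ab\bar u_3}$. Since $F_aF_b(u_3)=\epsilon^2F_{ab}(u_3)$, the label of $u_1\otimes(u_2\otimes u_3)$ is $\epsilon v$. If $\alpha$ is the associator of the sources, that of the targets is $\alpha'=\epsilon\br{\bar v}{m_{a,b,c}}\alpha$. The commutation rule in $\hL$ gives $\alpha'v=\epsilon v\alpha$, which is naturality.

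Let $W=(w,d)$, and put $z'=abz$, $w'=abcw$ and $t=x+ay+z'+w'$. The edges of the pentagon are
\begin{align*}
\alpha_{X,Y,Z}\otimes1&=\br{\xi_{a,b}}{z'}\,\br{t-w'}{m_{a,b,c}}\,\mu_{a,b,c},\\
\alpha_{X,YZ,W}&=\br{\xi_{a,bc}}{w'}\,\br{t+a\xi_{b,c}}{m_{a,bc,d}}\,\mu_{a,bc,d},\\
1\otimes\alpha_{Y,Z,W}&=\br{a\xi_{b,c}}{w'}\,\br{t}{am_{b,c,d}}\,F_a(\mu_{b,c,d}),\\
\alpha_{XY,Z,W}&=\br{\xi_{ab,c}}{w'}\,\br{t+\xi_{a,b}}{m_{ab,c,d}}\,\mu_{ab,c,d},\\
\alpha_{X,Y,ZW}&=\br{\xi_{a,b}}{z'+w'+ab\xi_{c,d}}\,\br{t+ab\xi_{c,d}}{m_{a,b,cd}}\,\mu_{a,b,cd}.
\end{align*}
Divide the composite of the first three by that of the last two. The terms in $t$ cancel because $\delta m=0$, those in $w'$ because $\delta\xi=m$, and those in $z'$ directly. What remains is \eqref{eq:o}.

The associahedron for five factors has three square faces, which commute by naturality, and six pentagons. Multiplying the defects of the faces gives $\delta o=1$. Multiplying $\mu$ by a scalar cochain $\nu$ multiplies $o$ by $\delta\nu$, and all our formulas are multiplicative under Baer sums. The triangle axiom holds by normalization. The remaining claims follow.
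\end{proof}

\section{The example of a central circle}

Let $T=U(1)$ be central in $G$, and let $I(l,l')=2kll'$ with $k\ne0$. Then $\hL=U(1)\times\ZZ$, and a theta datum is a character of $G$ extending $z\mapsto z^{2k}$. Its kernel is a central extension of $\Gamma$ by $\ZZ/2k$. Choose $s$ inside this kernel. Then $F_a=1$ and $\xi=\eta/2k$, where $\eta$ is an integral cochain lifting the cocycle of the kernel. For $\mu=(1,m)$, formula \eqref{eq:o} becomes
\[
o=\exp\Big({-\frac1{4k}}\big(\eta\cup\eta+\delta\eta\cup_1\eta\big)\Big).
\]
So in this case the obstruction is a Pontryagin square, and it is killed by $4k$.

For $k=0$, a theta datum is a character $\phi$ of $\Gamma$, and $o=\phi\cup m$. This class can have any order $r$. Take $\Gamma=\ZZ/r\times(\ZZ/r)^2$, with $\phi$ a faithful character of the first factor and $m$ a generator of $H^3((\ZZ/r)^2;\ZZ)$.

\section{The classification}\label{sec:class}

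Call $G$ \emph{admissible} if its identity component is a torus and $H^i(\Gamma;\ft^*)=0$ for all $i>0$. The second condition holds if $\Gamma$ is finite, and also if a central element of $\Gamma$ acts on $\ft$ by $-1$.

\begin{Theorem}\label{thm:toral}
Let $G$ be admissible. Every categorical extension of $G$ is equivalent to some $\mG(\theta,\mu)$. The theta datum $\theta$ is unique up to isomorphism, independent of $s$ and $\xi$, and compatible with pull-back along homomorphisms of admissible groups. The resulting sequence
\[
H^3(\Gamma;U(1))\longrightarrow H^3_{gp}(G;U(1))\longrightarrow\Theta(G)\stackrel{o}{\longrightarrow}H^4(\Gamma;U(1))
\]
is exact.
\end{Theorem}

\begin{proof}
Let $\mG$ be a categorical extension. Its level $I$ is $\Gamma$-invariant, and we identify $\mG|_T$ with $\mT$ by Lemma~\ref{lem:level}. Two homomorphisms of categorical tori that fix $U(1)$ and cover the same map of tori are isomorphic: they differ by a central extension of a torus by $U(1)$, and such an extension splits. In particular, our identification is unique up to isomorphism. We suppress the associators of $\mG$.

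\emph{Step 1: the theta datum of $\mG$.} Let $S$ be an object over $g\in G$. A \emph{frame} at $g$ is a pair $(F,\beta)$, where $F\in N$ covers the action of $g$, and
\[
\beta_y\colon S\otimes y\longrightarrow F(y)\otimes S,\qquad y\in\mT,
\]
is a smooth natural isomorphism with $\beta_{y\otimes y'}=(1\otimes\beta_{y'})(\beta_y\otimes1)$. Equivalently, $\beta$ is a monoidal isomorphism from conjugation by $S$ to $F$. So frames exist. The choice of $S$ is immaterial, since two choices are related by an isomorphism that is unique up to a scalar.

The monoidal transformations $F\Rightarrow F'$ are the characters $y\mapsto\exp\lambda(gy)$, with $\lambda\in\ft^*$ and $F'=\chi_\lambda F$. Hence the frames at $g$ form a $\ft^*$-torsor. With the product
\[
(F,\beta)(F',\beta')=\big(FF',\ y\mapsto(\beta_{F'y}\otimes1)(1\otimes\beta'_y)\big),
\]
the frames form a group extension $1\to\ft^*\to E\to G\to1$.

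For $S=x\in\ft$, the pair $(\chi_{Ix},\br x-)$ is a frame. Indeed, naturality for an arrow $v$ out of $y$ reads
\[
\br x{y+\bar v}\br x{\bar v}\,v=\chi_{Ix}(v)\br xy .
\]
These frames are preserved by all arrows $x\to x+l$, and they define a homomorphic section $\sigma\colon T\to E$. If $e\in E$ lies over $g$, then $t\mapsto e\sigma(t)e^{-1}\sigma(gtg^{-1})^{-1}$ is a continuous homomorphism $T\to\ft^*$, and hence zero. So $\sigma(T)$ is normal, and $E/\sigma(T)$ is an extension of $\Gamma$ by $\ft^*$. By admissibility, $\sigma$ extends to a homomorphic section over $G$, uniquely up to conjugation by $\ft^*$. Its first component $\rho\colon G\to N$ defines a theta datum $\theta(\mG)$, unique up to isomorphism.

Along a homomorphism $G'\to G$, theta data pull back by $\hL'=L'\times_L\hL$. Frames pull back too, compatibly with products and with the sections over the tori. This proves that $\theta(\mG)$ is natural.

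\emph{Step 2: the normal form.} Choose objects $S_a$ over $s_a$, with $S_1$ the unit, and normalized arrows $\gamma_{a,b}\colon S_a\otimes S_b\to\xi_{a,b}\otimes S_{ab}$. Write $\sigma(s_a)=(F_a,\beta^a)$. The identity $\sigma(s_a)\sigma(s_b)=\sigma(\exp\xi_{a,b})\sigma(s_{ab})$ says that
\begin{equation}\label{eq:frames}
(1\otimes\gamma_{a,b})(\beta^a_{bz}\otimes1)(1\otimes\beta^b_z)
=\br{\xi_{a,b}}{abz}\,(1\otimes\beta^{ab}_z)(\gamma_{a,b}\otimes1).
\end{equation}
Define the arrow $\mu_{a,b,c}\colon\xi_{a,b}+\xi_{ab,c}\to a\xi_{b,c}+\xi_{a,bc}$ of $\mT$ by
\begin{equation}\label{eq:mu}
(\mu_{a,b,c}\otimes1)(1\otimes\gamma_{ab,c})(\gamma_{a,b}\otimes1)
=(1\otimes\gamma_{a,bc})(\beta^a_{\xi_{b,c}}\otimes1)(1\otimes\gamma_{b,c}).
\end{equation}
The functor $(x,a)\mapsto x\otimes S_a$ is an equivalence $\mT\times\Gamma\to\mG$ over $G$. The arrows $(1\otimes\gamma_{a,b})(1\otimes\beta^a_y\otimes1)$ identify the tensor product of $\mG$ with that of Construction~\ref{cons:main}.

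To find the associator, compare the two resulting arrows out of $xS_ayS_bzS_c$. Let $B$ be the arrow to $(x+ay+abz)S_aS_bS_c$ that uses the frames to move $y$ and $z$ to the left. Since $\beta^a$ is multiplicative, the arrow for $X(YZ)$ is $B$ followed by the right side of \eqref{eq:mu}. By \eqref{eq:frames}, the arrow for $(XY)Z$ is $\br{\xi_{a,b}}{abz}^{-1}B$ followed by $(1\otimes\gamma_{ab,c})(\gamma_{a,b}\otimes1)$. Their quotient is
\[
\br{\xi_{a,b}}{abz}\,(1_{x+ay+abz}\otimes\mu_{a,b,c}),
\]
which is \eqref{eq:assoc}. Thus $\mG\simeq\mG(\theta(\mG),\mu)$, and $o(\theta(\mG))=0$.

\emph{Step 3: exactness.} Suppose that $\mG(\theta,\mu)$ satisfies the pentagon axiom. Then $(F_a,\mathrm{id})$ is a frame on $S_a=(0,a)$. In the product of two of these frames, the only non-trivial associator is $\alpha_{S_a,S_b,z}=\br{\xi_{a,b}}{abz}$. So they satisfy \eqref{eq:frames} with $\gamma=\mathrm{id}$, and the theta datum of $\mG(\theta,\mu)$ is $\theta$. With Proposition~\ref{prop:pentagon}, this shows that $\mG\mapsto\theta(\mG)$ is additive and has image $\ker o$. For the trivial theta datum, $\mu=(\nu,m)$ with $\nu$ a 3-cocycle, and $\mG(\theta,\mu)$ is pulled back from the extension of $\Gamma$ with associator $\nu$.
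\end{proof}

\subsection{Arbitrary compact Lie groups}

Let $K$ be a compact Lie group with identity component $K^0$, maximal torus $T$, Weyl group $W$ of $K^0$, and simple roots $\Delta$. Let $G\subseteq K$ be the subgroup of elements that normalize $T$ and preserve $\Delta$. Then $G$ has identity component $T$, and $\Gamma=G/T=\pi_0K$.

\begin{Definition}
For $\alpha\in\Delta$, let $Z_\alpha\subseteq G$ be the subgroup acting as the identity on the root space of $\alpha$. A \emph{theta datum for $K$} is a theta datum for $G$ such that, for every $\alpha\in\Delta$, the group $Z_\alpha$ acts trivially on the fibre of $\hL$ over the coroot $\alpha^\vee$. These form a subgroup $\Theta(K)\subseteq\Theta(G)$.
\end{Definition}

The level of such a theta datum is $W$-invariant. Indeed, the character $I(\alpha^\vee,-)$ of $T$ is trivial on $\ker\alpha$, so it is a multiple of $\alpha$.

\begin{Theorem}\label{thm:main}
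Let $K$ be any compact Lie group. Restriction to $G$ identifies the equivalence classes of categorical extensions of $K$ with those of the extensions $\mG(\theta,\mu)$ for which $\theta\in\Theta(K)$. There is an exact sequence
\[
H^1(\Gamma;L^*)\xrightarrow{\,\cup\,m\,}H^4(\Gamma;\ZZ)\longrightarrow H^4(BK;\ZZ)\longrightarrow\Theta(K)\stackrel{o}{\longrightarrow}H^4(\Gamma;U(1)),
\]
where $o$ is given by \eqref{eq:o}.
\end{Theorem}

\begin{proof}
The fibration $BT\to BG\to B\Gamma$ has $k$-invariant $\pm m$. In its Serre spectral sequence, the only differential into $H^4(\Gamma;\ZZ)$ is the cup product with this class. By Theorem~\ref{thm:toral}, it therefore suffices to prove the first assertion.

Regard $BG\to BK$ as an inclusion over $B\Gamma$, and put $P^j=H^j(BK^0,BT;\ZZ)$. The pair $(BK^0,BT)$ is 2-connected, and its third homotopy group is the coroot lattice. So $P^j=0$ for $j\le2$, and $P^3$ is the permutation module $\ZZ^\Delta$. Restriction is an isomorphism $H^4(BK^0;\ZZ)\cong H^4(BT;\ZZ)^W$ by \cite[Section~3]{Henriques}, whence $P^4=0$. The Serre spectral sequence of the pair now gives
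\[
H^4(BK,BG;\ZZ)=H^1(\Gamma;\ZZ^\Delta)=0
\]
and an exact sequence
\[
0\longrightarrow H^2(\Gamma;\ZZ^\Delta)\longrightarrow H^5(BK,BG;\ZZ)\longrightarrow P^5.
\]
In particular, restriction from $K$ to $G$ is injective.

Let $\omega\in H^4(BG;\ZZ)$ have theta datum $\theta$. It extends to $K$ if and only if its coboundary $\partial\omega\in H^5(BK,BG;\ZZ)$ is zero. Both this condition and the condition $\theta\in\Theta(K)$ force the level to be $W$-invariant, so assume that it is. Then $\partial\omega$ lies in $H^2(\Gamma;\ZZ^\Delta)$. By Shapiro's lemma, it is determined by its components
\[
\partial_\alpha\omega\in H^2(\Gamma_\alpha;\ZZ)=\Hom(\Gamma_\alpha,U(1)),
\]
where $\Gamma_\alpha$ is the stabilizer of $\alpha\in\Delta$.

Let $C\subseteq Z_\alpha$ be a finite cyclic subgroup. It commutes with the image of the root homomorphism $SU(2)\to K$, so we have a map of pairs
\[
\big(SU(2)\times C,\ U(1)\times C\big)\longrightarrow(K,G).
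\]
On $P^3$, it induces evaluation at $\alpha^\vee$. By naturality, $\partial_\alpha\omega$ vanishes on $C$ if and only if the pull-back
\[
\omega'\in H^4(B(U(1)\times C);\ZZ)=\ZZ c_1^2\oplus c_1H^2(C;\ZZ)\oplus H^4(C;\ZZ)
\]
extends to $SU(2)\times C$. This means that its middle component is zero. By Theorem~\ref{thm:toral}, that happens if and only if the theta datum of $\omega'$ is pulled back from $U(1)$, that is, if and only if $C$ acts trivially on the fibre of $\hL$ over $\alpha^\vee$.

The group $Z_\alpha$ maps onto $\Gamma_\alpha$, because $\alpha\colon T\to U(1)$ is onto. It is a compact Lie group, so its elements of finite order are dense. Hence $\partial\omega=0$ if and only if $\theta\in\Theta(K)$.
\end{proof}

\begin{Remark}
For $K=T$, the theorem is \cite[Theorem~4.1]{Ganter}. If $K^0$ is not abelian, our formulas describe the restriction of an extension to $G$. This determines the extension, but we do not give a model over all of $K$.
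\end{Remark}

\section{The order of the obstruction}\label{sec:order}

From now on, $I$ is non-degenerate. We use it to identify $\ft$ with $\ft^*$, so that $L\subseteq L^*$, and we let $n$ be the exponent of the discriminant group $A=L^*/L$.

\begin{Theorem}\label{thm:order}
Let $\theta$ be a theta datum of non-degenerate level for a compact Lie group. The order of $o(\theta)$ divides $n$ if $n$ is odd, and it divides $2n$ if $n$ is even. For every $n$, this bound is attained.
\end{Theorem}

We may work with $G$. By Theorem~\ref{thm:toral}, the order of $o(\theta)$ is the least $k>0$ for which $k\theta$ comes from a categorical extension. So we are free to choose $s$ and $\xi$. We first extract what we can from the formula.

\begin{Lemma}\label{lem:even}
The order of $o(\theta)$ divides $2n$ if $n$ is even, and $8n$ if $n$ is odd.
\end{Lemma}

\begin{proof}
Let $R=L\cap2L^*$. Its preimage in $\hL$ is the centre, and we choose a subgroup $R'$ of the centre mapping isomorphically to $R$. Any two such subgroups differ by some $\chi_{Ix}$. So we can choose $s$ with $F_aR'=R'$ for all $a$. Then $\xi$ takes values in the dual lattice $R^*=L^*+\frac12L$.

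The group $\widehat V=\hL/R'$ is a central extension of the symplectic $\FF_2$-vector space $V=L/R$. The map $u\mapsto u^4$ is a homomorphism $\widehat V\to U(1)$, invariant under the $F_a$. Choose each $\mu_{a,b,c}$ with image in its kernel. The second line of \eqref{eq:o} is then a fourth root of unity, and so is each factor pairing $\xi$ with $m$. Hence
\[
o_{a,b,c,d}^4=\exp\big({-2}I(\xi_{a,b},ab\xi_{c,d})\big).
\]
On $R^*$, the form $I$ takes values in $\frac1n\ZZ+\frac14\ZZ$. This proves the lemma if $n$ is odd or divisible by $4$.

Let $n\equiv2\bmod4$. Write $\xi_{a,b}\in L^*+\frac12\kappa_{a,b}$, which defines $\kappa_{a,b}\in V$. We obtain
\[
o_{a,b,c,d}^{2n}=(-1)^{I(\kappa_{a,b},\,ab\kappa_{c,d})}.
\]
The automorphisms of $\widehat V$ fixing $U(1)$ form an extension of $Sp(V)$ by $V$. Let $\kappa_V\in H^2(Sp(V);V)$ be its class. As $F_aF_b=\chi_{I\xi_{a,b}}F_{ab}$, the cocycle $\kappa$ represents the pull-back of $\kappa_V$. So it suffices to show that $I(\kappa_V\cup\kappa_V)\in H^4(Sp(V);\FF_2)$ is zero. The extension belonging to $V\perp V'$ is the central product of $\widehat V$ and $\widehat V'$, so these classes are compatible with stabilization. They therefore vanish, by the theorem of Fiedorowicz and Priddy that $H_i(Sp_\infty(\FF_2);\FF_2)=0$ for $i>0$ \cite[Chapter~III]{FP}.
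\end{proof}

To remove the factor $8$, we use closed oriented 4-manifolds $M$. Cohomology has twisted coefficients, and $x\cdot y$ denotes the cup product formed with $I$. For admissible $G$, the Serre spectral sequence shows that the tautological class of $BT$ extends uniquely to a class $f\in H^2(BG;\ft)$. The restriction of $\frac12f\cdot f$ to $BT$ is the real class of the level $I$.

Given $M\to BG$, let $H$ be the lattice $H^2(M;L)/\text{torsion}$ with its intersection form. By Poincar\'e duality, its dual is $H^*=H^2(M;L^*)/\text{torsion}$. In particular, $nH^*\subseteq H$.

\begin{Lemma}\label{lem:char}
Let $G$ be admissible, with a theta datum of level $I$. The pull-back $c$ of $2f$ to $M$ lies in $H^*$, and $c\cdot x\equiv x\cdot x\bmod2$ for all $x\in H$.
\end{Lemma}

\begin{proof}
The group $G$ acts strictly on $\mT$ through $\rho$. So the crossed module $\hL\to\ft\rtimes G$ defines a categorical extension of $G'=T\rtimes G$ that is trivial over $G$. Let $Q\in H^4(BG';\ZZ)$ be its class. Over the identity component $T\times T$, the element $(y,y')\in\ft\times\ft$ acts on $u\in\hL$ by the scalar $\br y{\bar u}\exp I(y',\bar u)$. This is the Baer sum of $\mT$ and one of the crossed modules of \cite[Construction~2.1]{Ganter}. By Lemma~\ref{lem:level} and \cite[Theorem~4.1]{Ganter}, the level of $Q$ has quadratic form $\frac12I(l,l)\pm I(l,l')$; the sign will not matter.

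The map $BG'\to BG$ is the $K(L,2)$-bundle with a section. Let $\mathbf x\in H^2(BG';L)$ be its universal class, which vanishes on the section. Since $H^2(\Gamma;\ft^*)=0$, the real class
\[
Q-\big(\tfrac12\mathbf x\cdot\mathbf x\pm\mathbf x\cdot f\big)
\]
is pulled back from $B\Gamma$. It vanishes on $BG$, so it is zero. Every $x\in H^2(M;L)$ is the pull-back of $\mathbf x$ along a lift $M\to BG'$. Hence $\frac12(x\cdot x\pm x\cdot c)$ is an integer.
\end{proof}

\begin{Lemma}\label{lem:witt}
Let $\Gamma$ be a finite group of $2$-power order, and let $k$ be $\RR$, or $\QQ_p$ with $p$ odd. For every orthogonal representation $U$ of $\Gamma$ over $k$ and every $M\to B\Gamma$, we have
\[
[H^2(M;U)]=\sign(M)\,[U]
\]
in the Witt group $W(k)$.
\end{Lemma}

\begin{proof}
Let $w(M,U)$ be the difference of the two sides. It is a bordism invariant, additive in $M$ and in $U$. It vanishes if $M\to B\Gamma$ is constant, since the Witt class of a unimodular lattice is determined by its signature. So $w(-,U)$ factors through the finite group $\widetilde\Omega_4(B\Gamma)=H_4(\Gamma;\ZZ)$. As $W(\RR)=\ZZ$, this settles the real case.

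Let $k=\QQ_p$. If $\dim U=1$, then $\Gamma$ acts by a sign character $\epsilon$. The lattice $H^2(M;\ZZ^\epsilon)/\text{torsion}$ is unimodular, and it has signature $\sign(M)$ by the real case. So $w=0$.

If $\dim U=2$, we may replace $\Gamma$ by its image, which is cyclic or dihedral. For a cyclic group, $H_4=0$. For a dihedral group, transfer from the cyclic subgroup of index two shows that $H^5(\Gamma;\ZZ)$ is killed by $2$. It thus embeds in $H^5(\Gamma;\FF_2)$, which is detected on elementary abelian subgroups \cite[Section~4]{Quillen}. Dually, the images from these subgroups generate $H_4(\Gamma;\ZZ)$. Over each of them, $U$ is an orthogonal sum of lines. So again $w=0$.

Now let $U$ be arbitrary. Since $|\Gamma|$ is invertible in $\ZZ_p$, an invariant lattice in $U$ has an invariant Jordan decomposition. Treating the summands separately and rescaling, we may assume that the lattice is unimodular. After adding a trivial representation, we may assume that it is $\langle1,1\rangle^{r}$. Choose $\eta=\pm1$ with $p\equiv\eta\bmod4$, and let $v$ be the 2-adic valuation $v_2(p-\eta)$. The orthogonal group of this lattice modulo $p$ has order
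\[
2p^{r(r-1)}(p^r-\eta^r)\prod_{0<i<r}(p^{2i}-1),
\]
whose 2-adic valuation is $r(v+1)+v_2(r!)$. So its subgroup $O_2(\FF_p)\wr S_r$ has odd index. Reduction modulo $p$ is onto, with pro-$p$ kernel. By Sylow's theorem, $\Gamma$ is therefore conjugate into $O_2(\ZZ_p)\wr S_r$. Thus $U$ is an orthogonal sum of representations induced from planes. Finally, $w(M,\operatorname{Ind}U')=w(M',U')$ for the corresponding finite cover $M'$ of $M$, because the signature is multiplicative in finite covers.
\end{proof}

\begin{Lemma}\label{lem:transitive}
Let $G$ be admissible with $H^2(\Gamma;A)=0$. If $G$ has a categorical extension of level $I$, then $o(\theta)=0$ for every theta datum $\theta$ of level $I$.
\end{Lemma}

\begin{proof}
Let $\rho$ come from the given extension, and let $\rho'$ be another action on $\hL$ defining a theta datum. Then $\rho'\rho^{-1}$ is a 1-cocycle $\Gamma\to T^*=T/A$. By hypothesis, it lifts to a 1-cocycle $\phi\colon\Gamma\to T$. So $\rho'$ is the pull-back of $\rho$ along the automorphism $g\mapsto\phi(gT)g$ of $G$, and Theorem~\ref{thm:toral} applies.
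\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
For the upper bound, it remains to show that $o(\theta)$ has odd order if $n$ is odd. Restricting to a Sylow subgroup, we may assume that $|\Gamma|$ is a power of $2$.

Recall the \emph{oddity} of a rational quadratic form \cite[Chapter~15, Section~5]{CS}. It lies in $\ZZ/8$ and equals the signature plus the sum of the $p$-excesses over the odd primes $p$. The $p$-excess is an additive invariant of the Witt class over $\QQ_p$. For an integral lattice of odd determinant, the oddity is the square of any characteristic vector modulo $8$; to see this, add $\langle1\rangle$ and diagonalize over $\ZZ_2$.

The even lattice $L$ thus has oddity zero. By Lemma~\ref{lem:witt}, so does $H$, for every $M\to BG$. The determinant of $H$ is odd, and $nc$ is a characteristic vector of $H$ by Lemma~\ref{lem:char}. Therefore
\[
\tfrac12n^2(f\cdot f)[M]=\tfrac18(nc)\cdot(nc)\in\ZZ .
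\]
Every class in $H_4(BG;\ZZ)$ is represented by a manifold. By universal coefficients, $\frac12n^2f\cdot f$ comes from $H^4(BG;\ZZ)$, so $n^2I$ is the level of a categorical extension. So is $|\Gamma|I$, since $|\Gamma|$ kills $o(\theta)$. Hence so is $I$, and Lemma~\ref{lem:transitive} gives $o(\theta)=0$.

For sharpness, let $M$ be a bundle of surfaces of genus three over a closed surface, with a section of self-intersection $\pm1$. Such a bundle is obtained by writing the boundary twist as a product of commutators in the mapping class group of the genus three surface with one boundary circle, which is perfect \cite[Section~5.1]{FM}. Let $y\in H^2(M;\ZZ)$ be dual to the section. The manifold $M$ is aspherical. Its fundamental group is an extension of surface groups, and hence good in the sense of Serre \cite{GJZ}: every cohomology class with finite coefficients is pulled back from a finite quotient.

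Given $(L,I)$ and $\lambda\in L^*$, the reduction of $y\otimes\lambda$ in $H^2(M;A)$ therefore comes from a central extension $D$ of a finite quotient $\Gamma$ by $A$. Let $G$ be the central product $(T\times D)/A$. The projection $G\to T/A=T^*\subseteq N$ is a theta datum $\theta$ of level $I$. We have $G/A=T^*\times\Gamma$. By the choice of $D$, the map $M\to BT^*\times B\Gamma$ given by $\pm y\otimes\lambda$ and the quotient map lifts to $BG$, for a suitable sign. If $k\theta$ comes from a categorical extension, then $\frac k2f\cdot f$ is integral, and evaluating on $M$ gives $\frac k2I(\lambda,\lambda)\in\ZZ$.

For even $n$, take $L=\ZZ$ with $I(1,1)=n$ and $\lambda=1/n$. This gives $2n\mid k$. For odd $n>1$, take the root lattice $A_{n-1}$ and a weight of norm $(n-1)/n$. This gives $n\mid k$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Groups of rank one}

Let $K$ be $O(2)$ or the normalizer of the maximal torus in $SU(2)$. Each level has exactly one theta datum, and $H^4(\ZZ/2;U(1))=0$. The cup product with $m$ is zero in the first case and an isomorphism in the second. So $H^4(BK;\ZZ)$ is $\ZZ\oplus\ZZ/2$, respectively $\ZZ$.

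For $K=K^0\times\ZZ/2$ with $K^0=SU(2)$ or $SO(3)$, the group $G$ has two theta data of each level. The coroot generates $L$ for $SU(2)$, and it generates $2L$ for $SO(3)$. So one of the two is a theta datum for $K$ in the first case, and both are in the second. This agrees with the K\"unneth formula.

\subsection{Unimodular lattices}

Let $(L,I)$ be even and unimodular, of any signature. Then $T^*=T$, and $N$ is an extension of the possibly infinite group $O(L,I)$ by $T$. Consider extensions of this kind that induce the standard action on $T$. They are all admissible, since $-1\in O(L,I)$.

\begin{Theorem}\label{thm:unimodular}
An extension $G$ of $O(L,I)$ by $T$ has a categorical extension of level $I$ if and only if it is isomorphic to the extension $N$.
\end{Theorem}

\begin{proof}
A theta datum of level $I$ is an isomorphism of extensions $G\to N$, so the condition is necessary.

Conversely, let $M\to BN$ be given. Now $H$ is unimodular, and Lemma~\ref{lem:char} gives $c\cdot c\equiv\sign(H)\bmod8$ by van der Blij's lemma. Split the flat bundle on $M$ with fibre $\ft$ into a positive and a negative subbundle $V_\pm$. The signature theorem for local coefficients, due to Atiyah and Meyer \cite{Meyer}, reads
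\[
\sign(H)=\sign(L)\sign(M)+4\big(p_1(V_+)-p_1(V_-)\big)[M].
\]
Flatness gives $p_1(V_-)[M]=-p_1(V_+)[M]$, and $8$ divides $\sign(L)$. So $8$ divides $c\cdot c$. As before, $\frac12f\cdot f$ is the real image of a class $\omega\in H^4(BN;\ZZ)$.

There is an exact sequence
\[
H^3_{gp}(N;U(1))\longrightarrow H^4(BN;\ZZ)\longrightarrow H^4_{gp}(N;\RR),
\]
whose last term is continuous cohomology \cite{WW}. Since $T$ is compact, this term equals $H^4(O(L,I);\RR)$. Let $N_2\subseteq N$ be the centralizer of a lift of $-1$. All such lifts are conjugate under $T$, so $N_2$ is a discrete extension of $O(L,I)$ by the finite group $T[2]$. Hence restriction $H^4_{gp}(N;\RR)\to H^4(N_2;\RR)$ is an isomorphism. It sends the image of $\omega$ to $\frac12f\cdot f$, which is zero because $H^2(N_2;\ft)=0$. So $\omega$ comes from a categorical extension.
\end{proof}

By Lemma~\ref{lem:transitive}, the extension can be taken to be $\mG(\theta,\mu)$, where $\theta$ is the tautological theta datum of $N$. Our proof shows that a suitable $\mu$ exists, but it does not give a formula for it.

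\subsection{The Leech lattice}

For the Leech lattice, $O(L,I)$ is the Conway group $\mathrm{Co}_0$. We have
\[
H^1(\mathrm{Co}_0;L)=T^{\mathrm{Co}_0}=(L/2L)^{\mathrm{Co}_0}=0,
\]
and $H^4(\mathrm{Co}_0;\ZZ)=\ZZ/24$ by \cite{JFT}. So the categorical Leech torus extends over exactly one extension $T.\mathrm{Co}_0$, and it does so in exactly $24$ ways with the tautological theta datum. The categorical extensions of $\mathrm{Co}_0$ permute these simply transitively. This gives one precise form to the relationship between the two that is anticipated in \cite[Section~5.2]{Ganter}.

\end{document}
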